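\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Liouville theorem for oscillating nonlinearities]{A Liouville theorem for fractional equations with oscillating nonlinearities and the classification of unbounded Peierls--Nabarro equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study globally Lipschitz solutions of
$$
\cL u=f(u)\quad\hbox{in }\R^N,
$$
where $\cL$ is the fractional Laplacian of order $2s\in(0,2)$ or an anisotropic version of it, and the integrals of $f$ over long intervals grow with an exponent less than $2-2s$. We prove that every such solution is either sublinear, or one-dimensional and strictly monotone. This holds in all dimensions, without any minimality, stability or monotonicity assumption. For periodic $f$ we deduce a complete classification of the Lipschitz solutions whose oscillation exceeds one period. We also prove a rigidity theorem for steady surface quasi-geostrophic flows without stagnation points.
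\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the classification of unbounded entire solutions of the nonlocal equation
\begin{equation}\label{eq}
\cL u=f(u)\quad\hbox{in }\R^N,\qquad
\cL u(x)={\rm P.V.}\int_{\R^N}\big(u(x)-u(x+z)\big)K(z)\,dz .
\end{equation}
Throughout, $N\ge1$, $0<s<1$, and the kernel $K$ is positive, even, smooth in $\R^N\setminus\{0\}$ and homogeneous of degree $-N-2s$. The basic example is $\cL=(-\Delta)^s$.

When $f$ is periodic, \eqref{eq} is the Peierls--Nabarro equation. For $N=2$ and $s=\frac12$ it describes equilibria of dislocation lines in a slip plane of a crystal. The kernel given by isotropic elasticity is of the above type for every Poisson ratio in $(-1,\frac12)$, see \cite{MP}. Across each dislocation $u$ changes by one period, so that configurations with a nonzero net density of dislocations correspond to solutions with linear growth.

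Most of the literature on symmetry for \eqref{eq} concerns bounded solutions, in connection with De Giorgi's conjecture. One assumes monotonicity, stability or minimality, and the dimension has to be restricted. See \cite{CSM,Sa,DSV}, the paper \cite{GLL} on anisotropic dislocation models, and the recent preprints \cite{P1,P2}.

Much less is known about unbounded solutions. For $N=1$, $s=\frac12$ and a sinusoidal $f$, the equation can be solved in closed form through its connection with the Benjamin--Ono equation \cite{T}. For general periodic $f$, solutions at bounded distance from a linear function appear in Aubry--Mather theory \cite{LV} and as correctors in homogenization \cite{MP}. The question is whether there are any others, for instance equilibria formed by infinitely many curved dislocations. For local equations, questions of this kind go back to Moser \cite{M}; we refer to the Liouville theorem in \cite{MS} and to the symmetry results for minimal and stable solutions in \cite{FV}. We do not know of any earlier answer for \eqref{eq} when $N\ge2$.

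\medskip

We answer this question for solutions with bounded gradient. Periodicity turns out to be inessential, and we will only need the following hypotheses (H):

\begin{itemize}
\item[(H1)] $f$ is globally Lipschitz in $\R$.
\item[(H2)] There are $A>0$ and $0\le\beta<2-2s$ such that
$$
\Big|\int_t^{t+\tau}f\,\Big|\le A(1+\tau)^\beta\quad\hbox{for all }t\in\R,\ \tau>0 .
$$
\end{itemize}

\noindent Periodic functions with zero mean, finite sums of them, and integrable functions all satisfy (H2). If $s<\frac12$, so does every bounded function.

For $s\le\frac12$ the integral in \eqref{eq} need not converge when $u$ grows linearly. We therefore impose the equation on the increments $\delta_hu=u(\cdot+h)-u$. By a \emph{Lipschitz solution} of \eqref{eq} we mean a globally Lipschitz function $u$, of class $C^{2s+\sigma}_{\rm loc}$ for some $\sigma>0$, such that
\begin{equation}\label{inc}
\cL(\delta_hu)=\delta_h\big(f(u)\big)\quad\hbox{in }\R^N,\hbox{ for every }h\in\R^N .
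\end{equation}
This amounts to requiring \eqref{eq} up to an additive constant. It includes all classical solutions with bounded gradient, as well as those which are linear plus bounded, with the usual convention that $\cL$ annihilates linear functions. We set
$$
\omega(t)=\sup_{|x-x'|\le t}|u(x)-u(x')|.
$$

\begin{theorem}\label{th1}
Let $f$ satisfy {\rm(H)} and let $u$ be a Lipschitz solution of \eqref{eq}. Then either $\omega(t)=o(t)$ as $t\to+\infty$, or
$$
u(x)=\varphi(p\cdot x)
$$
for some $p\ne0$ and some strictly increasing $\varphi$. In the second case $p$ can be normalized so that, for some $C>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{unif}
|u(x+h)-u(x)-p\cdot h|\le C|h|^{1-\alpha}\quad\hbox{for all }x,h\in\R^N .
\end{equation}
\end{theorem}

For $s>\frac12$ the exponent in (H2) is sharp: the conclusion fails for $\beta=2-2s$, as we check at the end of Section 3. The statement is also false for the Laplacian, even when $f$ has compact support. In that case there are even solutions with linear growth already for $N=1$, and in higher dimensions the problem is tied to the singular cones of the one-phase free boundary problem (cf. \cite{FR1}).

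For periodic $f$ both alternatives can be made precise.

\begin{theorem}\label{th2}
Let $f$ be Lipschitz and $1$-periodic. For each $p\in\R^N\setminus\{0\}$ there is a function $\varphi_p$, unique up to translations, such that $\varphi_p(t+1)=\varphi_p(t)+1$ and $\varphi_p(p\cdot x)$ is a Lipschitz solution of \eqref{eq}. This function is strictly increasing. Every Lipschitz solution of \eqref{eq} with
$$
\sup u-\inf u>1
$$
is of the form $u(x)=\varphi_p(p\cdot x+\tau)$ with $p\neq0$ and $\tau\in\R$.
\end{theorem}

In particular, an unbounded equilibrium with bounded gradient is always a periodic array of parallel straight dislocations. The threshold $1$ cannot be lowered: for $\cL=(-\Delta)^{1/2}$ and $f(t)=\sin 2\pi t$, the saddle-shaped solutions of \cite{Ci} have oscillation exactly $1$.

\medskip

Solutions of \eqref{eq} with bounded gradient also arise as stream functions of steady generalized surface quasi-geostrophic flows,
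\begin{equation}\label{sqg}
\nabla^\perp\psi\cdot\nabla\theta=0,\qquad(-\Delta)^s\psi=\theta\quad\hbox{in }\R^2,
\end{equation}
where the second equation is again imposed on increments. For the Euler equations, $s=1$, Hamel and Nadirashvili \cite{HN} proved that a flow whose speed lies between two positive constants is a shear flow. For $s<1$ there are results on radial symmetry \cite{GPSY} and on homogeneous solutions \cite{AGJ}, but we know of no counterpart of that theorem. In the next statement nothing is assumed about the way $\theta$ depends on $\psi$.

\begin{theorem}\label{th3}
Let $0<s\le\frac12$, and let $\psi\in C^2(\R^2)$ and $\theta\in C^1(\R^2)\cap L^\infty(\R^2)$ solve \eqref{sqg}, with
$$
0<\inf|\nabla\psi|\le\sup|\nabla\psi|<+\infty .
$$
If $s=\frac12$, suppose also that $\theta(R_k\,\cdot)$ converges weakly-$*$ in $L^\infty$ to a constant for some sequence $R_k\to+\infty$. Then $\psi$ depends on only one variable, that is, the flow is a shear flow.
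\end{theorem}

The extra assumption for $s=\frac12$ says that $\theta$ has a mean value. It holds if $\theta$ is almost periodic or has a limit at infinity. We do not know whether it can be removed. For $s>\frac12$ our results cover only flows with $\theta=f(\psi)$ and $f$ as in (H).

\medskip

The main difficulty in Theorem \ref{th1} is that there is no direction of monotonicity to start from, and no information on $u$ at infinity. We construct barriers by minimizing the energy and slide them horizontally until they touch $u$. This shows that at large scales $u$ nearly solves a linear equation wherever its slope does not vanish. The argument plays the role of the perturbed test function method of \cite{E} (see also \cite{MP}), but it needs no cell problem. It leads to an improvement of flatness in the spirit of \cite{AL,MS,DSV}. We then show that flatness propagates to all larger scales from the places where the slope is almost maximal. This gives \eqref{unif}, and the sliding method of \cite{BN} finishes the proof. Theorem \ref{th3} is obtained from a two-point maximum principle for level sets, related to the methods of \cite{IL} and \cite{Ca}.

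Section 2 contains the analysis of flat solutions, and Section 3 the proof of the Liouville theorem. Theorems \ref{th2} and \ref{th3} are proved in Sections 4 and 5.

\section{Flat solutions}

We first fix some notation. For $r>0$ we write $\cL=I_r+E_r$, where $I_r$ and $E_r$ are the parts of the integral in \eqref{eq} over $|z|<r$ and $|z|\ge r$. Then
$$
|I_r\phi(y)|\le Cr^{2-2s}\|D^2\phi\|_{L^\infty(B_r(y))},\qquad\int_{|z|\ge r}K=Cr^{-2s}.
$$
Up to and including Lemma \ref{improve}, constants $C$ depend only on $N$, $s$ and $K$. We fix $\zeta\in C_c^\infty(B_{1/2})$ with $0\le\zeta\le1=\zeta(0)$, and set
$$
\ell_p(y)=p\cdot y,\qquad\|W\|_*=\sup_{y\in\R^N}\frac{|W(y)|}{(1+|y|)^{1+s}},\qquad[f]=\sup_{|t-t'|\le2}\Big|\int_t^{t'}f\,\Big| .
$$
For functions with a common Lipschitz constant, locally uniform convergence implies convergence in $\|\cdot\|_*$.

If $u$ is a Lipschitz solution of \eqref{eq}, then
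$$
u_{x,R}(y)=\frac{u(x+Ry)-u(x)}{R}
$$
is a Lipschitz solution with nonlinearity $f_{x,R}(t)=R^{2s-1}f(u(x)+Rt)$. Under (H2),
\begin{equation}\label{scal}
[f_{x,R}]\le9A\,R^{-\nu}\quad\hbox{for }R\ge1,\qquad\nu:=2-2s-\beta>0 .
\end{equation}

We use three facts from the linear theory.

\begin{itemize}
\item[(L1)] Let $B$ be a ball. If $\chi\in H^s(\R^N)$ vanishes outside $B$ and solves $\cL\chi=g\in L^\infty(B)$ weakly in $B$, then $\chi\in C^s(\R^N)$. If $g$ is H\"older continuous, then $\chi$ is a classical solution in $B$.
\item[(L2)] Let $w$ be Lipschitz in $B_2$ and zero outside, and let $g\in C^3(\overline B_1)$. Then $\cL H=-g$ in $B_1$, $H=w$ outside $B_1$, has a solution depending linearly on $(w,g)$ such that, for $0<d<1$,
$$
\|H\|_{L^\infty(\R^N)}+\|H\|_{C^2(B_{1-d})}\le C_d\big(\|w\|_{L^\infty}+\|g\|_{C^3(\overline B_1)}\big).
$$
\item[(L3)] The integrable function $b$ given by $(1-|y|^2)^{s-1}+(1-|y|^2)^s$ in $B_1$ and by zero outside satisfies $\cL b=c_0$ in $B_1$, for a constant $c_0>0$.
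\end{itemize}

\noindent For (L1) and (L2) see \cite{RS} and \cite[Chapter 2]{FR2}. For (L3), write $\cL$ in polar coordinates as an average of one-dimensional fractional Laplacians. On the interval $(-\varrho,\varrho)$ the latter operator annihilates $(\varrho^2-t^2)_+^{s-1}$ and maps $(\varrho^2-t^2)_+^s$ to a positive constant independent of $\varrho$, see \cite{Dy}.

Next we localize the equation. Given a Lipschitz function $U$ and $p\in\R^N$, let
\begin{equation}\label{defw}
W=U-\ell_p,\quad w=W\mathbf 1_{B_2},\quad
TW(y)=-\int_{|z|\ge2}W(z)\big(K(y-z)-K(z)\big)\,dz .
\end{equation}
Then $\|TW\|_{C^3(B_{3/2})}\le C\|W\|_*$. If $y,y+h\in B_{3/2}$ and $U$ is of class $C^{2s+\sigma}$ near these points, then
\begin{equation}\label{loc}
\cL(\delta_hU)(y)=\delta_h(\cL w+TW)(y).
\end{equation}
Indeed, $\delta_h(W-w)$ is bounded and vanishes near $y$. In $\cL\delta_h(W-w)(y)$ we may move the increment onto the kernel by a change of variables, since truncating the integral at radius $\varrho$ produces an error $O(\varrho^{-2s})$. Consequently, if $U$ is a Lipschitz solution of \eqref{eq}, there is a constant $c$ such that
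\begin{equation}\label{defg}
g:=f(U)-\cL w=c+TW\quad\hbox{in }B_{3/2}.
\end{equation}

Our barriers come from the following lemma.

\begin{lemma}\label{corr}
There are $a_0,C_0>0$, depending only on $N,s,K$, with the following property. Let $f$ be Lipschitz with $[f]\le a\le a_0$, let $B$ be a ball of radius one and let $P$ be a smooth function. Then there is $\chi\in C(\R^N)$, vanishing outside $B$, such that $|\chi|\le C_0\sqrt a$ and $\cL\chi=f(P+\chi)$ classically in $B$.
\end{lemma}

\begin{proof}
Let $F'=f$ and $Q(\chi)=\frac12\iint(\chi(x)-\chi(y))^2K(x-y)\,dx\,dy$. By the direct method, the functional $\frac12Q(\chi)-\int_BF(P+\chi)$ has a minimizer among the functions $\chi\in H^s(\R^N)$ which vanish outside $B$ and satisfy $|\chi|\le1$.

For $l\ge0$ we have $Q(\chi)\ge Q(\min\{\chi,l\})+Q((\chi-l)_+)$. Comparing $\chi$ with $\min\{\chi,l\}$ we find
$$
Q((\chi-l)_+)\le2\int_{\{\chi>l\}}\big(F(P+\chi)-F(P+l)\big)\le2a\,|\{\chi>l\}| .
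$$
The Sobolev inequality gives an exponent $q>2$ such that
$$
|\{\chi>l'\}|\le\Big(\frac{C\sqrt a}{l'-l}\Big)^q|\{\chi>l\}|^{q/2}\quad\hbox{for }l'>l\ge0 .
$$
By the De Giorgi--Stampacchia iteration, $\chi\le C_0\sqrt a$. Likewise $\chi\ge-C_0\sqrt a$. If $C_0\sqrt{a_0}<1$ the constraint is not active, so $\chi$ is a weak solution, and (L1) applies.
\end{proof}

The next lemma is an approximate viscosity inequality. Its constants do not depend on the Lipschitz norms of $f$ and $U$.

\begin{lemma}\label{touch}
Given $\eta>0$, $\mu\ge1$ and $d\in(0,\frac12]$, there is $r_0>0$ such that the following holds for $0<r\le r_0$. Let $f$ be Lipschitz with $[f]\le r^5$, let $U$ be a Lipschitz solution of \eqref{eq}, and define $w,g$ by \eqref{defw}, \eqref{defg}. Let $\bar y\in B_1$ and let $\phi\in L^1+L^\infty$ be of class $C^2$ in $B_d(\bar y)$, with
$$
\phi\ge w\hbox{ in }\R^N,\quad\phi(\bar y)=w(\bar y),\quad|D^2\phi|\le\mu\hbox{ in }B_d(\bar y),\quad|p+\nabla\phi(\bar y)|\ge\eta .
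$$
Then $\cL\phi+g\le C\mu r^{2-2s}$ at some point of $B_d(\bar y)$.
\end{lemma}

\begin{proof}
Put $q=p+\nabla\phi(\bar y)$ and $P(y)=U(\bar y)+q\cdot(y-\bar y)+\mu|y-\bar y|^2$. Then
\begin{equation}\label{par}
U\le\ell_p+\phi\le P-\tfrac12|y-\bar y|^2\quad\hbox{in }B_d(\bar y).
\end{equation}
Let $\chi$ be given by Lemma \ref{corr} in $B_1(\bar y)$, with $a=r^5$. For $|t|\le r^2/10$ consider the horizontal translates
$$
V_t(y)=(P+\chi)(y+t\xi),\qquad\xi=q/|q|^2 .
$$
We have $|\chi|\le C_0r^{5/2}$, and in $\overline B_{2r}(\bar y)$
$$
|P(y+t\xi)-P(y)-t|\le\mu\big(4r^3/\eta+r^4/\eta^2\big).
$$
Hence, if $r_0$ is small, then $2r<d$ and
$$
|V_t-P-t|\le r^2/50\quad\hbox{in }\overline B_{2r}(\bar y).
$$
It follows that $V_t>U$ in this ball for $t=r^2/10$, while $V_t(\bar y)<U(\bar y)$ for $t=-r^2/10$. For some intermediate $t$ the minimum of $V_t-U$ in $\overline B_{2r}(\bar y)$ is zero. Let it be attained at $y_1$. By \eqref{par},
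\begin{equation}\label{near}
\tfrac12|y_1-\bar y|^2+(\phi-w)(y_1)\le(P-U)(y_1)=(P-V_t)(y_1)\le r^2/8 .
\end{equation}
In particular $|y_1-\bar y|\le r/2$. Thus $V_t\ge U$ in $B_r(y_1)$, and $I_rV_t(y_1)\le I_rU(y_1)=I_rw(y_1)$. Since $V_t(y_1)=U(y_1)$, we obtain, with $y_2=y_1+t\xi$,
\begin{align*}
f(U(y_1))=\cL\chi(y_2)&=I_rV_t(y_1)-I_rP(y_2)+E_r\chi(y_2)\\
&\le I_rw(y_1)+C\mu r^{2-2s}.
\end{align*}
In other words, $E_rw(y_1)+g(y_1)\le C\mu r^{2-2s}$. Finally, $\phi\ge w$ and \eqref{near} give $E_r\phi(y_1)\le E_rw(y_1)+Cr^{2-2s}$, while $|I_r\phi(y_1)|\le C\mu r^{2-2s}$. The conclusion holds at $y_1$.
\end{proof}

Replacing $U$ by $-U$ and $f(t)$ by $-f(-t)$ gives the corresponding statement for test functions touching from below. From now on $m=5/(1-s)$.

\begin{lemma}\label{improve}
There is $\rho\in(0,\frac12)$, and for each $\eta>0$ there is $\e_0>0$, such that the following holds for $0<\e\le\e_0$. Let $f$ be Lipschitz and let $U$ be a Lipschitz solution of \eqref{eq} with
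$$
U(0)=0,\qquad|p|\ge\eta,\qquad\|U-\ell_p\|_*\le\e,\qquad[f]\le\e^m .
$$
Then the constant in \eqref{defg} satisfies $|c|\le C\e$, and there is $p'$ such that
$$
|p'-p|\le C\e,\qquad\|U_{0,\rho}-\ell_{p'}\|_*\le\e/2 .
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{touch} with $\eta/2$ in place of $\eta$, with $\mu=1$ and with $r=\e^{1/(1-s)}$. Note that $[f]\le r^5$ and $r^{2-2s}=\e^2$.

Since $|w|\le9\e$, the function $w+20\e\zeta$ attains its global maximum $M_0$ in $B_{1/2}$. For small $\e$ the test function $\phi=M_0-20\e\zeta$ is admissible, and it gives $g\le C\e$ somewhere in $B_1$. Thus $c\le C\e$. Symmetrically $c\ge-C\e$, and therefore $\|g\|_{C^3(\overline B_1)}\le C\e$.

Let $H$ be as in (L2) and fix $\kappa\in(0,1)$. We claim that, if $\e$ is small depending on $\kappa$ and $\eta$,
\begin{equation}\label{approx}
|w-H|\le\kappa\e\,b\quad\hbox{in }B_1 .
\end{equation}
The function $w-H-\kappa\e b$ vanishes outside $B_1$ and tends to $-\infty$ as $|y|\uparrow1$. If it is positive somewhere, it attains its global maximum $M_1>0$ at some $\bar y\in B_1$. Then $b(\bar y)\le C/\kappa$, so that $|\bar y|\le1-2d$ with $d=d(\kappa)>0$. The first and second derivatives of $\phi=H+\kappa\e b+M_1$ are bounded by $C(\kappa)\e$ in $B_d(\bar y)$. So Lemma \ref{touch} applies for small $\e$, and by (L3) it yields $c_0\kappa\e\le C\e^2$. This is false for small $\e$. The lower bound in \eqref{approx} is proved in the same way.

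Set $p'=p+\nabla H(0)$. Then $|p'-p|\le C\e$, and $|H(0)|\le2\kappa\e$ because $w(0)=0$. Using Taylor's formula and \eqref{approx} in $B_{1/2}$, and the hypothesis outside this ball, we get
$$
|U(y)-p'\cdot y|\le C\e\big(\kappa+|y|^{1+s}\big)\quad\hbox{in }\R^N,
$$
with $C$ independent of $\kappa$. Choose $\rho$ with $C\rho^s\le\frac12$, and then $\kappa=\rho^{1+s}$.
\end{proof}

\begin{lemma}\label{iter}
Assume {\rm(H)} and let $\eta>0$. There are $\alpha\in(0,1)$ and $\e_1,R_0,C>0$ with the following property. If $u$ is a Lipschitz solution of \eqref{eq}, $R_0\le r\le R$, $|p|\ge2\eta$ and $\|u_{x,R}-\ell_p\|_*\le\e_1$, then there is $q$ with $|q-p|\le\eta$ such that
\begin{equation}\label{camp}
|u(x+h)-u(x)-q\cdot h|\le C|h|\Big(\frac{|h|^\alpha}{R^\alpha}+\frac1{r^\alpha}\Big)\quad\hbox{for }r\le|h|\le R .
\end{equation}
\end{lemma}

\begin{proof}
Take $\alpha$ so small that $\rho^\alpha\ge\frac12$ and $m\alpha<\nu$. Let $J$ be the largest integer with $\rho^JR\ge r$, and for $0\le j\le J$ put
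$$
\tau_j=\e_1\rho^{j\alpha}+(\rho^jR)^{-\alpha}.
$$
Then $\tau_{j+1}\ge\tau_j/2$, and
\begin{equation}\label{sum}
\sum_{i=j}^J\tau_i\le\frac{\e_1\rho^{j\alpha}+r^{-\alpha}}{1-\rho^\alpha}.
\end{equation}
If $R_0$ is large, \eqref{scal} gives $[f_{x,\rho^jR}]\le\tau_j^m$. If in addition $\e_1$ is small, the sums \eqref{sum} are as small as we wish. Starting from $p_0=p$, Lemma \ref{improve} then produces inductively vectors $p_1,\dots,p_J$ with
$$
\|u_{x,\rho^jR}-\ell_{p_j}\|_*\le\tau_j,\qquad|p_{j+1}-p_j|\le C\tau_j,\qquad|p_j-p|\le\eta .
$$
Let $q=p_J$. Given $h$ as in \eqref{camp}, choose $j\le J$ with $\rho^{j+1}R<|h|\le\rho^jR$. Then $|u(x+h)-u(x)-p_j\cdot h|\le4\tau_j|h|/\rho$, and $|p_j-q|$ is controlled by \eqref{sum}. This proves \eqref{camp}.
\end{proof}

\section{The Liouville theorem}

Besides the results of Section 2, we need a form of the strong maximum principle which allows the contact to take place at infinity.

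\begin{lemma}\label{smp}
{\rm(a)} Let $\Lambda\ge0$, and let $w_k\ge0$ be bounded continuous functions in $\R^N$ with $\cL w_k\ge-\Lambda w_k$ classically in $B_{1/2}$. If $w_k(0)\to0$, then $w_k\to0$ in $L^1_{\rm loc}(\R^N)$.

{\rm(b)} Let $f$ be Lipschitz and let $u$ be a Lipschitz solution of \eqref{eq}. Let $\tau$ be the infimum or the supremum of $\delta_hu$, and suppose that $f(\cdot+\tau)=f$. Then there are points $x_k$ such that
$$
u(x_k+nh)-u(x_k)\to n\tau\quad\hbox{for every }n\in\mathbb N .
$$
\end{lemma}

\begin{proof}
(a) Let $t_k=w_k(0)+1/k$. The function $w_k-t_k\zeta$ attains a global minimum $m_k\in[-t_k,0)$ at some $y_k\in B_{1/2}$, and $w_k(y_k)\le t_k$. The nonnegative function $\tilde w_k=w_k-t_k\zeta-m_k$ vanishes at $y_k$, so that
$$
\int_{\R^N}\tilde w_k(y)K(y-y_k)\,dy=-\cL w_k(y_k)+t_k\cL\zeta(y_k)\le(\Lambda+C)t_k .
$$
Since $K>0$ and $w_k\le\tilde w_k+t_k$, the assertion follows.

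(b) The function $w=|\delta_hu-\tau|$ equals $\pm(\delta_hu-\tau)$ with a fixed sign. By \eqref{inc}, $\cL w\ge-{\rm Lip}(f)\,w$. Choose $x_k$ with $w(x_k)\to0$. By (a) and the Lipschitz continuity of $w$, we have $w(x_k+\cdot)\to0$ locally uniformly. Now add the values of $\delta_hu$ at $x_k,x_k+h,\dots,x_k+(n-1)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The function $\omega$ is continuous and subadditive, so
$$
L:=\lim_{t\to+\infty}\frac{\omega(t)}t=\inf_{t>0}\frac{\omega(t)}t
$$
exists. We assume $L>0$. Every locally uniform limit of functions $u_{x_k,R_k}$ with $R_k\to+\infty$ is $L$-Lipschitz. Define
$$
\Phi(x,R)=\min_{|p|=L}\|u_{x,R}-\ell_p\|_* .
$$
This is a continuous function of $R$, and by scaling
\begin{equation}\label{up}
\Phi(x,R)\le(R/r)^s\,\Phi(x,r)\quad\hbox{for }R\ge r .
\end{equation}
We use Lemmas \ref{improve} and \ref{iter} with $\eta=L/2$, and fix $\e=\min\{\e_0,\e_1/8\}$. From the definition of the norm,
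\begin{equation}\label{shift}
\|u_{x,R}-\ell_p\|_*\le\e,\quad|x'-x|\le R\quad\Longrightarrow\quad\|u_{x',R}-\ell_p\|_*\le\e_1 .
\end{equation}

\medskip
\noindent{\bf Step 1}. There are $x_k\in\R^N$ and $r_k\to+\infty$ with $\Phi(x_k,r_k)\to0$.

\smallskip
\noindent For each $j\in\mathbb N$ choose two points at distance at most $2j$ where the values of $u$ differ by at least $2Lj-1$. Let $z_j$ be their midpoint. A subsequence of $u_{z_j,j}$ converges to an $L$-Lipschitz function $v$ with $v(0)=0$ and $v(e)-v(-e)\ge2L$ for some $|e|\le1$. Necessarily $|e|=1$ and $v(\pm e)=\pm L$. Therefore
$$
L-L|y-e|\le v(y)\le-L+L|y+e| ,
$$
which shows that $v(y)=Le\cdot y+O(|y|^2)$. Hence $v_{0,\lambda}\to\ell_{Le}$ as $\lambda\to0$, and a diagonal argument proves the claim.

\medskip
\noindent{\bf Step 2}. There is $x_*\in\R^N$ such that $\Phi(x_*,R)\le\e$ for all large $R$.

\smallskip
\noindent Suppose this is false. By continuity, for large $k$ there is $R_k>r_k$ with $\Phi(x_k,R_k)=\e$. By \eqref{up}, $r_k/R_k\to0$. Let $v_k=u_{x_k,R_k}$ and let $p_k$ realize the minimum in $\Phi(x_k,R_k)$. Along a subsequence, $p_k\to p$ and $v_k\to v$ in $\|\cdot\|_*$, where $v$ is $L$-Lipschitz, $v(0)=0$ and
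\begin{equation}\label{dist}
\min_{|q|=L}\|v-\ell_q\|_*=\e .
\end{equation}

We first show that $v$ is differentiable in $B_1$, with
\begin{equation}\label{grad}
|\nabla v|\ge\eta\quad\hbox{in }B_1,\qquad|\nabla v(0)|=L .
\end{equation}
Let $y_0\in B_1$. By \eqref{shift}, Lemma \ref{iter} applies at $x_k+R_ky_0$ with radii $r_k$ and $R_k$. It gives $q_k$ with $|q_k-p_k|\le\eta$ and
$$
|v_k(y_0+y)-v_k(y_0)-q_k\cdot y|\le C|y|\big(|y|^\alpha+r_k^{-\alpha}\big)\quad\hbox{for }r_k/R_k\le|y|\le1 .
$$
Thus $v$ is differentiable at $y_0$, and $\nabla v(y_0)=\lim q_k$ has modulus at least $\eta$. When $y_0=0$, the choice $|y|=r_k/R_k$ shows that $u_{x_k,r_k}-\ell_{q_k}\to0$ uniformly on the unit sphere. By Step 1, $|q_k|\to L$. This proves \eqref{grad}.

Next we derive an equation for $v$. Let $W_k,w_k,g_k,c_k$ be associated with $(v_k,p_k)$ by \eqref{defw} and \eqref{defg}, and let $W,w$ be associated with $(v,p)$. By \eqref{scal} we have $[f_{x_k,R_k}]\to0$, so Lemma \ref{improve} shows that $c_k$ is bounded. We may assume $g_k\to g=c+TW$ in $C^3(\overline B_1)$. Let $H_k$ and $H$ be the functions given by (L2) for $(w_k,g_k)$ and $(w,g)$. Then $H_k\to H$ uniformly and in $C^2_{\rm loc}(B_1)$.

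Suppose that $w-H-\kappa b$ is positive somewhere, for some $\kappa>0$. For large $k$ the function $w_k-H_k-\kappa b$ attains a positive global maximum $M_k$ at a point $y_k$. A subsequence of $y_k$ converges to a maximum point $\bar y\in B_1$ of $w-H-\kappa b$. The test functions $\phi_k=H_k+\kappa b+M_k$ then satisfy
$$
p_k+\nabla\phi_k(y_k)\to p+\nabla(H+\kappa b)(\bar y)=\nabla v(\bar y).
$$
By \eqref{grad}, Lemma \ref{touch} applies for large $k$, with $\eta/2$ in place of $\eta$, with $d,\mu$ independent of $k$, and with any fixed small $r$. It gives $c_0\kappa\le C\mu r^{2-2s}$, which is false for small $r$. Hence $w\le H$, and symmetrically $w\ge H$.

It follows that $v\in C^2(B_1)$ and that $\cL w+TW$ is constant in $B_1$. By \eqref{loc},
$$
\cL(\delta_hv)=0\quad\hbox{in }B_{1/2},\hbox{ for }|h|<\tfrac12 .
$$
Let $e=\nabla v(0)/L$. The functions $L-t^{-1}\delta_{te}v$ are nonnegative in $\R^N$, and their values at the origin tend to zero as $t\downarrow0$. By Lemma \ref{smp}(a) they tend to zero in $L^1_{\rm loc}$. So $\partial_ev=L$ almost everywhere. Since $|\nabla v|\le L$, we conclude that $v=\ell_{Le}$, contrary to \eqref{dist}.

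\medskip
\noindent{\bf Step 3}. Estimate \eqref{unif} holds for some $p\ne0$.

\smallskip
\noindent Fix $x\in\R^N$ and $r\ge R_0$. By Step 2 and \eqref{shift}, Lemma \ref{iter} applies at $x$ for all large $R$. Letting $R\to+\infty$ along a subsequence, we obtain a vector $q(x,r)$ of modulus at least $\eta$ such that
\begin{equation}\label{qxr}
|\delta_hu(x)-q(x,r)\cdot h|\le Cr^{-\alpha}|h|\quad\hbox{for all }|h|\ge r .
\end{equation}
For fixed $x,x'$, the difference $\delta_hu(x)-\delta_hu(x')$ is bounded in $h$. Letting $|h|\to\infty$ in \eqref{qxr}, we get
$$
|q(x,r)-q(x',r')|\le C\big(r^{-\alpha}+(r')^{-\alpha}\big).
$$
Thus there is $p$, independent of $x$, with $|p|\ge\eta$ and $|q(x,r)-p|\le Cr^{-\alpha}$. Taking $r=|h|$ in \eqref{qxr} gives \eqref{unif} for $|h|\ge R_0$. For smaller $h$ it follows from the Lipschitz bound.

\medskip
\noindent{\bf Step 4}. The function $u$ is one-dimensional.

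\smallskip
\noindent Let $p\cdot h>0$. The function $t\mapsto\inf\delta_{th}u$ is continuous, and by \eqref{unif} it is positive for large $t$. Suppose it vanishes at some $t>0$. Lemma \ref{smp}(b), with $\tau=0$, gives $\inf\delta_{nth}u\le0$ for every $n$, which is impossible. So it is positive for all $t>0$.

We have shown that $u(x+h)>u(x)$ whenever $p\cdot h>0$. By continuity, $u$ is constant on each hyperplane orthogonal to $p$, and the theorem follows.
\end{proof}

To see that (H2) is sharp, let $\cL=(-\Delta)^s$ with $s>\frac12$, and let $u(x)=(1+|x|^2)^{1/2}$. We have
$$
|u(x+z)+u(x-z)-2u(x)|\le C\min\{|z|,|z|^2/u(x)\},
$$
so that $|\cL u|\le Cu^{1-2s}$. Moreover, $\cL u$ is radial and has bounded first and second derivatives. Hence $|\nabla\cL u|\le C\min\{|x|,1\}\le C|\nabla u|$. Therefore $\cL u=f(u)$, where $f$ is Lipschitz in $[1,+\infty)$ and $|f(t)|\le Ct^{1-2s}$. Extend $f$ linearly to $[0,1]$ and by zero to $t\le0$. Then (H) holds with $\beta=2-2s$, but $u$ satisfies neither alternative of Theorem \ref{th1}.

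\section{Proof of Theorem \ref{th2}}

The additional point in the periodic case is that an oscillation larger than one period already forces linear growth.

\begin{proof}[Proof of Theorem \ref{th2}]
Adding a constant to $f$ does not affect \eqref{inc}. So we may assume $\int_0^1f=0$, and then (H) holds with $\beta=0$.

Let $u$ be a Lipschitz solution with $\sup u-\inf u>1$. There is $t_0>0$ with $\omega(t_0)=1$. Since $h\mapsto\sup\delta_hu$ is continuous, $\sup\delta_hu=1$ for some $|h|\le t_0$. Lemma \ref{smp}(b), with $\tau=1$, gives $\omega(nt_0)\ge n$ for all $n$. By Theorem \ref{th1}, $u=\varphi(p\cdot x)$ with $\varphi$ strictly increasing, and \eqref{unif} holds.

Put $\xi=p/|p|^2$. The continuous function $t\mapsto\inf\delta_{t\xi}u$ vanishes at $0$ and tends to $+\infty$, so it equals $1$ at some $t>0$. Lemma \ref{smp}(b) and \eqref{unif} give $|n-nt|\le Cn^{1-\alpha}$ for every $n$. Hence $t=1$. The same argument applies to the supremum. Thus $\delta_\xi u\equiv1$, that is, $\varphi(\cdot+1)=\varphi+1$.

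We turn to the existence of $\varphi_p$. For periodic $\chi$ we have $\cL[\chi(p\cdot x)]=\lambda(p)\,((-\Delta)^s\chi)(p\cdot x)$ with $\lambda(p)>0$. A primitive $F$ of $f$ is periodic. So the functional
$$
\frac{\lambda(p)}2\int_0^1|(-\Delta)^{s/2}\chi|^2\,dt-\int_0^1F(t+\chi(t))\,dt
$$
is invariant under adding integers to $\chi$, and it attains its minimum in $H^s(\R/\mathbb Z)$. A minimizer solves $\lambda(p)(-\Delta)^s\chi=f(t+\chi)$. As $f$ is Lipschitz, the usual bootstrap gives $\chi\in C^\gamma$ for every $\gamma<1+2s$. Therefore $\varphi_p(t)=t+\chi(t)$ yields a Lipschitz solution. It is strictly increasing by the first part of the proof.

Finally, let $u_1,u_2$ be two solutions of this form with the same $p$. By \eqref{inc}, $\cL(u_i-\ell_p)=f(u_i)+c_i$ with constants $c_i$, and we may assume $c_1\ge c_2$. After translating $u_1$, the periodic function $u_1-u_2$ has minimum zero. At a minimum point, $\cL(u_1-u_2)=c_1-c_2\ge0$. Since $K>0$, this forces $u_1\equiv u_2$.
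\end{proof}

\section{Proof of Theorem \ref{th3}}

In this section $N=2$ and $K$ is the kernel of $(-\Delta)^s$. For $s=\frac12$ we no longer have a rate such as \eqref{scal}. The lower bound on the speed will be used instead.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $0<\eta\le|\nabla\psi|\le M$.

\medskip
\noindent{\bf Step 1}. Level sets and blow-down.

\smallskip
\noindent The field $\nabla\psi/|\nabla\psi|^2$ is bounded and $C^1$, and $\psi$ increases at unit rate along its flow. This flow gives a continuous retraction of $\R^2$ onto each level set of $\psi$. Level sets are therefore connected curves, and, as in \cite{HN},
\begin{equation}\label{lev}
\psi(x)=\psi(y)\quad\Longrightarrow\quad\theta(x)=\theta(y).
\end{equation}
Following the flow backwards, we also see that
\begin{equation}\label{nondeg}
\min_{\overline B_\sigma(y)}\psi\le\psi(y)-\eta\sigma\quad\hbox{for all }y\in\R^2,\ \sigma>0 .
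\end{equation}
Both properties are inherited by the rescalings $\psi_{x,R}$.

Let $R_k$ be as in the statement if $s=\frac12$, and let $R_k=k$ otherwise. In both cases $R_k^{2s-1}\theta(R_k\,\cdot)$ converges weakly-$*$ to a constant. Along a subsequence, $\psi_{0,R_k}$ converges locally uniformly. The increments of the limit are bounded and $s$-harmonic in the sense of distributions, hence constant. So the limit is a linear function $\ell_p$, and $|p|\ge\eta$ by \eqref{nondeg}. Since $\psi$ is Lipschitz, $\psi_{x_0,R_k}\to\ell_p$ for every $x_0$.

Let $e=p/|p|$. It suffices to prove that $\psi(y_0)>\psi(x_0)$ whenever $e\cdot(y_0-x_0)>0$. Suppose instead that, for some $x_0,y_0$ and $\kappa\in(0,\frac12)$,
\begin{equation}\label{bad}
\psi(y_0)\le\psi(x_0),\qquad e\cdot(y_0-x_0)>\kappa|y_0-x_0| .
\end{equation}
We write $U=\psi_{x_0,R_k}$ and $\Theta=R_k^{2s-1}\theta(x_0+R_k\,\cdot)$. Below, $k$ is large and the constants $c,C>0$ are independent of $k$.

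\medskip
\noindent{\bf Step 2}. Doubling of variables.

\smallskip
\noindent Let $a=s/2$ and $\gamma(t)=\kappa(t-t^{1+a}/4)$. On $[0,2]$ we have $\gamma(t)\ge\kappa t/2$ and $0\le\gamma'\le\frac12$. Maximize
$$
\Xi(x,y)=e\cdot(y-x)-\gamma(|y-x|)-|x|^2
$$
over the pairs $x,y\in\overline B_1$ with $U(y)\le U(x)$. By \eqref{bad} the maximum $\Xi_0$ is positive. Let it be attained at $(\bar x,\bar y)$, and put $h=\bar y-\bar x$, $t=|h|>0$. Then
$$
\gamma(t)+|\bar x|^2<e\cdot h\le\min\Big\{t,\ \frac2\eta\|U-\ell_p\|_{L^\infty(B_1)}\Big\}.
$$
Hence $t\to0$ as $k\to\infty$, and $|\bar x|\le\sqrt t$.

As a function of $y$, $\Xi$ is $2$-Lipschitz and increases at rate at least $\frac12$ in the direction $e$. By maximality and continuity, $U(y')\ge U(x)$ whenever $x,y'\in B_1$ and $\Xi(x,y')\ge\Xi_0$. Now let $x,y\in B_{1/2}$ and suppose that $\sigma=\Xi(x,y)-\Xi_0$ satisfies $|\sigma|\le\frac18$. Then
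\begin{equation}\label{key}
U(y)-U(x)\ge
\begin{cases}
\eta\sigma/2&\hbox{if }\sigma\ge0,\\
2M\sigma&\hbox{if }\sigma<0 .
\end{cases}
\end{equation}
In the first case this follows from \eqref{nondeg}, since every $y'\in\overline B_{\sigma/2}(y)$ qualifies. In the second case take $y'=y+2|\sigma|e$. In particular $U(\bar y)=U(\bar x)$, and $\Theta(\bar y)=\Theta(\bar x)$ by \eqref{lev}.

Let $n=e-\gamma'(t)h/t$, so that $|n|\ge\frac12$. There is a matrix $S$, equal to $\lambda>0$ times a rotation, such that
$$
S^Tn=n+2\bar x,\qquad|\lambda-1|\le|S-{\rm Id}|\le4\sqrt t .
$$
Set $r=\sqrt t/8$ and
$$
Z(z)=U(\bar y+Sz)-U(\bar x+z),\qquad\mathcal J={\rm P.V.}\int_{B_r}Z(z)K(z)\,dz .
$$
We will obtain incompatible bounds for $\mathcal J$.

\medskip
\noindent{\bf Step 3}. Lower bound.

\smallskip
\noindent For $|z|\le r$ we have $|(S-{\rm Id})z|\le t/2$. The Hessian of $\gamma(|\cdot|)$ is bounded by $C/t$ in $B_{t/2}(h)$. Thus, by the choice of $S$,
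$$
\Xi(\bar x+z,\bar y+Sz)-\Xi_0=n\cdot(S-{\rm Id})z-2\bar x\cdot z+O(|z|^2)=O(|z|^2).
$$
By \eqref{key}, $Z+C_1|z|^2\ge0$ in $B_r$ for some $C_1$ independent of $k$.

For $|z|\le t$, the inequality $e\cdot h\ge\gamma(t)$ gives
$$
\Xi(\bar x+z,\bar x+z+2h)-\Xi_0\ge2\gamma(t)-\gamma(2t)-3t^{3/2}\ge ct^{1+a}.
$$
By \eqref{key} again, $\delta_hU(\bar x+z)+\delta_hU(\bar x+z+h)\ge ct^{1+a}$. Since $|Z(z)-\delta_hU(\bar x+z)|\le C\sqrt t\,|z|$, we deduce
$$
Z(z)+Z(z+h)\ge ct^{1+a}\quad\hbox{for }|z|\le t .
$$
So the integral of $Z+C_1|z|^2$ over $B_{2t}\subset B_r$ is at least $ct^{3+a}$. In this ball $K\ge ct^{-2-2s}$. Therefore
\begin{equation}\label{low}
\mathcal J\ge ct^{1+a-2s}-Cr^{2-2s}\ge ct^{1-3s/2}-Ct^{1-s}.
\end{equation}

\medskip
\noindent{\bf Step 4}. Upper bound and conclusion.

\smallskip
\noindent As $K$ is radial and homogeneous,
$$
\mathcal J=I_rU(\bar x)-\lambda^{2s}I_{\lambda r}U(\bar y).
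$$
The equation gives $\delta_z(\Theta-I_rU)=E_r(\delta_zU)$ for every $z$. Hence $\Theta-I_rU$ is Lipschitz with constant $Cr^{-2s}$. Since $\Theta(\bar x)=\Theta(\bar y)$,
$$
|I_rU(\bar x)-I_rU(\bar y)|\le Ctr^{-2s}\le Ct^{1-s}.
$$
The Lipschitz bound on $U$ also gives $|I_{\lambda r}U-I_rU|\le C|\lambda-1|r^{1-2s}\le Ct^{1-s}$.

Finally, we claim that $|I_rU|\le Cr^{1-2s}$. For $s<\frac12$ this follows directly from the Lipschitz bound. For $s=\frac12$, let $\zeta_r$ be a standard mollifier supported in $B_r$. Then $\zeta_r*I_rU=I_r(\zeta_r*U)$ is bounded by $C$, because $|D^2(\zeta_r*U)|\le C/r$. Moreover, the oscillation of $I_rU$ on any disc of radius $r$ is at most $C$, because $\Theta$ is bounded and $\Theta-I_rU$ has Lipschitz constant $C/r$. This proves the claim, which gives $|\lambda^{2s}-1|\,|I_rU|\le Ct^{1-s}$.

Altogether $\mathcal J\le Ct^{1-s}$. Since $t\to0$, this contradicts \eqref{low}.
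\end{proof}

\begin{thebibliography}{99}

\bibitem{AGJ} K. Abe, J. G\'omez-Serrano, I.-J. Jeong, \emph{Homogeneous steady states for the generalized surface quasi-geostrophic equations}, arXiv:2510.03009.

\bibitem{AL} M. Avellaneda, F.-H. Lin, \emph{Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989).

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991).

\bibitem{CSM} X. Cabr\'e, J. Sol\`a-Morales, \emph{Layer solutions in a half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005).

\bibitem{Ca} L. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part II: Flat free boundaries are Lipschitz}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{Ci} E. Cinti, \emph{Saddle-shaped solutions of bistable elliptic equations involving the half-Laplacian}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 12 (2013).

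\bibitem{DSV} S. Dipierro, J. Serra, E. Valdinoci, \emph{Improvement of flatness for nonlocal phase transitions}, Amer. J. Math. 142 (2020).

\bibitem{Dy} B. Dyda, \emph{Fractional calculus for power functions and eigenvalues of the fractional Laplacian}, Fract. Calc. Appl. Anal. 15 (2012).

\bibitem{E} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989).

\bibitem{FV} A. Farina, E. Valdinoci, \emph{Some results on minimizers and stable solutions of a variational problem}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem{FR1} X. Fern\'andez-Real, X. Ros-Oton, \emph{On global solutions to semilinear elliptic equations related to the one-phase free boundary problem}, Discrete Contin. Dyn. Syst. 39 (2019).

\bibitem{FR2} X. Fern\'andez-Real, X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Progress in Mathematics 350, Birkh\"auser, 2024.

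\bibitem{GLL} Y. Gao, J.-G. Liu, Z. Liu, \emph{Existence and rigidity of the Peierls--Nabarro model for dislocations in high dimensions}, arXiv:2006.08107.

\bibitem{GPSY} J. G\'omez-Serrano, J. Park, J. Shi, Y. Yao, \emph{Symmetry in stationary and uniformly rotating solutions of active scalar equations}, Duke Math. J. 170 (2021).

\bibitem{HN} F. Hamel, N. Nadirashvili, \emph{A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal. 233 (2019).

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{LV} R. de la Llave, E. Valdinoci, \emph{A generalization of Aubry--Mather theory to partial differential equations and pseudo-differential equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).

\bibitem{MP} R. Monneau, S. Patrizi, \emph{Homogenization of the Peierls--Nabarro model for dislocation dynamics}, J. Differential Equations 253 (2012).

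\bibitem{M} J. Moser, \emph{Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986).

\bibitem{MS} J. Moser, M. Struwe, \emph{On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus}, Bol. Soc. Brasil. Mat. 23 (1992).

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016).

\bibitem{Sa} O. Savin, \emph{Rigidity of minimizers in nonlocal phase transitions}, Anal. PDE 11 (2018).

\bibitem{T} J. F. Toland, \emph{The Peierls--Nabarro and Benjamin--Ono equations}, J. Funct. Anal. 145 (1997).

\bibitem{P1} \emph{The fractional De Giorgi conjecture in dimension eight for $1/2\le s<1$}, preprint, arXiv:2612.31096.

\bibitem{P2} \emph{Fractional Allen--Cahn layers near the Bombieri--De Giorgi--Giusti graph}, preprint, arXiv:2612.32125.

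\end{thebibliography}

\end{document}
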